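# A capacity criterion for positive harmonic functions of linear growth outside an arbitrary closed set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrievskii characterized, by logarithmic capacity, the regular closed sets $E\subset\mathbb R$ whose complement in $\mathbb C$ carries two independent positive harmonic functions vanishing on $E$. We extend this theorem to closed sets in $\mathbb R^n$, $n\ge2$, that need not be regular or lie in any hypersurface. For every closed set, any two of the following imply the third: minimal thinness in a half-space, a Dini condition on a capacitary distance, and the existence of a harmonic function of exactly linear growth in that half-space which is nonnegative and vanishes on the set. The local version removes the Lipschitz hypothesis from Burdzy's theorem on the normal derivative of the Green function. We also prove two-sided growth estimates in the divergent case.

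## 1. Introduction

Write $x=(x',x_n)$, $\Pi=\{x_n=0\}$, $H_\pm=\{\pm x_n>0\}$ and $H=H_+$. Let $B(x,r)$ be the open ball and $B_r=B(0,r)$. For a ball $B$ put $B'=B\cap\Pi$ and $B^+=B\cap H$. Integrals over $\Pi$ use $(n-1)$-dimensional measure, and "q.e." means outside a polar set.

### Previous results

For Denjoy domains $\mathbb R^n\setminus E$, where $E\subset\Pi$, Ancona [1] and Benedicks [5] showed that the cone of positive harmonic functions vanishing on $E$ has dimension one or two. Benedicks distinguished the cases by a harmonic measure integral. In the plane, Carleson and Totik [7] characterized Lipschitz continuity of the Green function by a series of capacity deficits.

Andrievskii [3, Theorem 1] proved that, for regular $E\subset\mathbb R$, the following are equivalent:

- the cone has dimension two;
- the Green function is $O(1/|x|)$ at infinity;
- $\mathbb R\setminus E$ is covered by non-overlapping intervals $[a_j,b_j]$ with endpoints in $E$, in which the relative logarithmic capacity of $E$ is bounded below, and $\sum((b_j-a_j)/(1+|a_j|))^2<\infty$.

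Carroll and Gardiner [9] then gave a Wiener-type criterion in higher dimensions. These are the strongest capacity criteria known to me, and all require $E\subset\Pi$. Subsets of curved hypersurfaces were studied by Chevallier [10] and Ancona [2].

A second line of work concerns Lipschitz domains $\{x_n>f(x')\}$ with $f(0)=0$. Let $J_\pm=\int_{|x'|<1}f^\pm|x'|^{-n}$. Burdzy's theorem [6], reproved by Carroll [8] and Gardiner [11], describes the limit of $g(te_n)/t$ as $t\downarrow0$, where $g$ is the Green function. The limit is finite and positive if both integrals converge, infinite if only $J_+$ converges, and zero if only $J_-$ converges. Comparison theorems for general domains, such as Hirata's [13], involve minimal thinness relative to the domain under study, and so do not give geometric criteria.

We prove a common extension of these two theories.

### Definitions

Let $E\subset\mathbb R^n$ be **any closed set**. For $x\in\Pi$ define, using the variational condenser capacity,
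$$\delta(x,r)=\frac{\operatorname{cap}(E\cap\overline B(x,r),B(x,2r))}{\operatorname{cap}(\Pi\cap\overline B(x,r),B(x,2r))}.$$
Fix $\gamma\in(0,1)$. The *capacitary distance* from $x$ to $E$ is
$$\rho(x)=\rho_\gamma(x)=\inf\{r>0:\delta(x,r)\ge\gamma\}\in[0,\infty].$$
Let $\mathcal D(H)$ be the completion of $C_c^\infty(H)$ in the Dirichlet norm. Put
$$a(r)=r^{-n}\min\Big\{\int_H|\nabla\varphi|^2:\ \varphi\in\mathcal D(H),\ \varphi\ge x_n\text{ q.e. on }E\cap H\cap\overline B_r\Big\},$$
$$b(r)=b_\gamma(r)=r^{-n}\int_{B_r'}\min(\rho,r),$$
$$I_a(r,R)=\int_r^Ra(t)\frac{dt}t,\qquad I_b(r,R)=\int_r^Rb(t)\frac{dt}t.$$
For $\xi\in\{0,\infty\}$ consider the conditions

- $(T_\xi)$: $\int a(t)\,dt/t$ converges at $\xi$;
- $(D_\xi)$: $\int b(t)\,dt/t$ converges at $\xi$.

By Lelong-Ferrand's criterion [14] and subadditivity of the energy, $(T_\xi)$ says that $E\cap H$ is minimally thin at $\xi$ in the half-space $H$. We write $(T_\xi^\pm)$ for this condition in $H_\pm$. By Fubini's theorem, $(D_\xi)$ says that
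$$\int_\Pi\frac{\min(\rho(x),|x|)}{|x|^n}\,dx\quad\text{converges near }\xi.\tag{1}$$

For an open set $V$, let $\mathcal S(E,V)$ be the set of nonnegative subharmonic functions on $V$ that vanish q.e. on $E\cap V$. Let $\mathcal P(E,V)$ consist of those that are harmonic on $V\setminus E$. Put
$$\mathcal P=\{u\in\mathcal P(E,\mathbb R^n):u(x)=O(|x|)\text{ as }x\to\infty\}.$$
The growth restriction is automatic if $E\subset\Pi$ (see §5). In general it is needed, as a pair of parallel hyperplanes shows.

### New results

**Theorem 1.** Let $E\subset\mathbb R^n$ be closed, $n\ge2$.

(a) Any two of $(T_\infty)$, $(D_\infty)$ and the following condition imply the third:

$(M)$ some $u\in\mathcal P$ satisfies $\limsup_{H\ni x\to\infty}u(x)/|x|>0$.

(b) Assume $(D_\infty)$. For each sign such that $(T^\pm_\infty)$ holds, there is a unique $h_\pm\in\mathcal P$ with $h_\pm(rx)/r\to(\pm x_n)^+$ in $L^1_{\rm loc}$ as $r\to\infty$. These functions generate the cone $\mathcal P$.

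(c) Assume $(T^+_\infty)$ and $(T^-_\infty)$. Then $\dim\mathcal P=2$ if $(D_\infty)$ holds, and $\dim\mathcal P=1$ otherwise.

**Theorem 2.** Let $E$ be closed. In (a)–(c), let $u\in\mathcal P(E,B_R)$ be positive on $B_R\setminus E$.

(a) Any two of $(T_0)$, $(D_0)$ and the following condition imply the third:

$(L)$ $u(x)=O(|x|)$ as $x\to0$, and $\limsup_{H\ni x\to0}u(x)/|x|>0$.

(b) $(D_0)$ implies $u(x)=O(|x|)$ at $0$. Under $(T_0)$ the converse holds.

(c) Suppose that near $0$ the set $E$ misses a cone $\Gamma_\tau=\{|x'|<\tau x_n\}$. Then $\lim_{t\downarrow0}u(te_n)/t$ is finite and positive if $(T_0)$ and $(D_0)$ hold, infinite if only $(T_0)$ holds, and zero if only $(D_0)$ holds.

(d) Suppose that $\mathbb R^n\setminus E$ is a domain with Green function $g$, and that $(T_\infty)$ holds. For each pole $z$, we have $g(x,z)=O(|x|^{1-n})$ at infinity if and only if $(D_\infty)$ holds.

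Put $N(r)=N_u(r)=r^{-1}\sup_{B_r}u$. Positive constants $c,C$ depend only on $n$ and $\gamma$ unless stated otherwise.

**Theorem 3.** Let $E$ be closed and $0<r\le R$.

(a) Every bounded $u\in\mathcal S(E,B_R)$ satisfies $N(r)\le Ce^{CI_b(r,R)}N(R)$.

(b) Suppose $E$ misses $\Gamma_\tau\cap\{r/2<|x|<2R\}$, where $0<\tau\le1$. Every nonnegative harmonic function on $B_{2R}\setminus E$ satisfies
$$\frac{u(re_n)}r\ge c\,e^{cI_b(r,R)-CI_a(r,R)}\,\frac{u(Re_n)}R,$$
with constants depending also on $\tau$.

(c) If $E\subset\Pi$ and $u\in\mathcal P$, then
$$c\,e^{-CI_b(r,R)}N(r)\le N(R)\le C\,e^{-cI_b(r,R)}N(r).$$

**Proposition 4.** Condition $(D_\xi)$ does not depend on $\gamma\in(0,1)$. Moreover, $(D_\infty)$ is equivalent to each of the following statements about countable families of balls $B(x_j,r_j)$ centred on $\Pi$.

(i) Some family covering $\Pi\setminus E$ has $\inf_j\delta(x_j,r_j)>0$ and $\sum_j(r_j/(1+|x_j|))^n<\infty$.

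(ii) Every disjoint family with $\sup_j\delta(x_j,r_j)<1$ has $\sum_j(r_j/(1+|x_j|))^n<\infty$.

If $E\subset\Pi$, then $a\equiv0$. In that case Theorem 1(c), Theorem 2(d) and Proposition 4 give Andrievskii's covering and packing criteria [3, Theorems 1 and 2], stated for balls, in every dimension and without regularity. Theorem 3(c) makes them quantitative.

The main advance over [3, 7, 9] is that $E$ need not be flat. For example, Theorem 1(c) applies to every closed subset of $\{|x_n|\le f(|x|)\}$, where $f$ increases and $\int_1^\infty f(t)t^{-2}dt<\infty$. Indeed, cutting off the test function $\min(x_n,(2f(r)-x_n)^+)$ gives $a(r)\le Cf(r)/r$ for large $r$. The advance over [6, 8, 11] is that the boundary in Theorem 2(c) is arbitrary outside a thin cone.

As in Burdzy's theorem, we give no criterion when both integrals diverge. A tilted hyperplane satisfies $(M)$ but neither $(T_\infty)$ nor $(D_\infty)$.

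The proofs rest on Carleman's formula, whose two terms we compare with $a$ and $b$ by energy estimates. Capacitary radii, and the principle that the threshold should not matter, come from the spectral criteria of Maz'ya and Shubin [15, 16].

## 2. Standard facts

We use the following facts from [4, 12, 15]. Sobolev functions are taken quasicontinuous, so their restrictions to $\Pi$ are their traces.

**(F1)** A nonnegative subharmonic function $u$ lies in $W^{1,2}_{\rm loc}$ and satisfies Caccioppoli's inequality. Its Riesz measure $\mu=\Delta u$ does not charge polar sets, and $\int\nabla u\cdot\nabla\varphi=-\int\varphi\,d\mu$ for compactly supported $\varphi\in W^{1,2}$. Also $u(x)^{1/3}\le Cr^{-n}\int_{B(x,r)}u^{1/3}$.

**(F2)** A function in $W^{1,2}(\mathbb R^n)$ belongs to $W_0^{1,2}(V)$ exactly when it vanishes q.e. outside $V$. Consequently, if $f\in W^{1,2}_{\rm loc}(V)$ is harmonic off $E$ and vanishes q.e. on $E$, then $f^+$ has a subharmonic representative. To see this, test with $\eta\min(f^+/\varepsilon,1)$, where $0\le\eta\in C_c^\infty(V)$, and let $\varepsilon\to0$.

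**(F3)** A locally uniformly bounded sequence of nonnegative subharmonic functions has a subsequence converging weakly in $W^{1,2}_{\rm loc}$ to a subharmonic function. The functions, and their traces on $\Pi$ and on spheres, converge in $L^2_{\rm loc}$. The class $\mathcal P(E,V)$ is closed under this convergence.

**(F4)** If $\delta(x,r)\ge\gamma$ and $v\in W^{1,2}(B(x,2r))$ vanishes q.e. on $E$, then Maz'ya's capacitary Poincaré inequality and the trace inequality give
$$\int_{B'(x,2r)}v^2\le Cr\int_{B(x,2r)}|\nabla v|^2.$$
The function $\delta$ is upper semicontinuous, so $\rho$ is Borel. If $B(y,s)\subset B(x,r)$ and $r\le\Lambda s$, then $\delta(x,r)\ge c_\Lambda\delta(y,s)$.

**(F5)** The minimizer $p_r$ defining $a(r)$ is the balayage of $x_n$ onto $E\cap H\cap\overline B_r$ in $H$. It equals $x_n$ q.e. on this set, and $0\le p_r\le\min(x_n,r)$. It is the Green potential of a measure $\nu_r$ carried by this set and not charging polar sets. We have
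$$\int_H\nabla p_r\cdot\nabla\varphi=\int\varphi\,d\nu_r\quad(\varphi\in\mathcal D(H)),\qquad \int x_n\,d\nu_r=r^na(r).$$
The function $\psi_r=(x_n-p_r)\mathbf 1_H$ is subharmonic on $\mathbb R^n$. Minimal thinness at infinity means that the balayage $p_\infty$ of $x_n$ onto $E\cap H$ differs from $x_n$. Inversion interchanges minimal thinness at $0$ and at $\infty$.

Finally, $a,b\le C$, and $r^na(r)$ and $r^nb(r)$ are nondecreasing. Thus $(T_\xi)$ implies $a\to0$ at $\xi$, and $(D_\xi)$ implies $b\to0$ at $\xi$.

## 3. The capacitary distance

**Lemma 5.** If $v\in W_0^{1,2}(B_r)$ vanishes q.e. on $E$, then
$$\Big(\int_\Pi|v|\Big)^2\le Cr^nb(r)\int|\nabla v|^2.$$

*Proof.* Scale to $r=1$. Let $Q_0=[-1,1)^{n-1}$, $\theta=2^{-2n-3}$ and $f=\min(\rho,1)\mathbf 1_{B_1'}+\varepsilon$. Select the maximal dyadic cubes $Q\subset Q_0$ on which the average of $f$ exceeds $\theta\ell$, where $\ell=\ell(Q)$ is the side length. Since $f\ge\varepsilon$, they form a finite partition of $Q_0$, and
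$$\sum\ell(Q)^n\le\theta^{-1}\int_{Q_0}f.$$
Put $\widehat Q=Q\times(-\ell/2,\ell/2)$. We claim that
$$\int_Qv^2\le C\ell\int_{\widehat Q}|\nabla v|^2.\tag{2}$$

For $Q=Q_0$ this is the usual trace inequality for $W_0^{1,2}(B_1)$. Otherwise, maximality shows that the average of $f$ on $Q$ is at most $2^n\theta\ell$. By Chebyshev's inequality, the set $Z=\{x\in\frac12Q:f(x)<\ell/8\}$ has measure at least $2^{-n}|Q|$.

Each $x\in Z\cap B_1'$ has a radius $r_x<\ell/8$ with $\delta(x,r_x)\ge\gamma$, and $B(x,2r_x)\subset\widehat Q$. Choose a disjoint Vitali subfamily of the balls $B(x,2r_x)$. Let $F$ be the union of $Z\setminus B_1'$ and the intersections of the chosen balls with $\Pi$. Then $|F|\ge c|Q|$. Since $v=0$ off $B_1$, (F4) gives
$$\int_Fv^2\le C\ell\int_{\widehat Q}|\nabla v|^2.$$
The trace and Poincaré inequalities give the same bound for $\int_Q|v-\bar v|^2$, where $\bar v$ is the mean over $\widehat Q$. Together these bound $|F|\bar v^2$, and (2) follows.

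Hence $\int_Q|v|\le C\ell^{n/2}\|\nabla v\|_{L^2(\widehat Q)}$. The boxes $\widehat Q$ are disjoint. Sum, apply Cauchy–Schwarz, and let $\varepsilon\to0$. ∎

**Lemma 6.** If $\delta(x,r)\le\gamma'<1$, then
$$\int_{B'(x,r)}\min(\rho_\gamma,r)\ge c(n,\gamma,\gamma')\,r^n.$$

*Proof.* Normalize to $x=0$, $r=1$. If the assertion fails, there are closed sets $E_k$ with $\delta_{E_k}(0,1)\le\gamma'$ and $b_{E_k}(1)\to0$. Let $\phi_k$ be the capacitary potential of $E_k\cap\overline B_1$ in $B_2$. Pass to a weak limit $\phi\in W_0^{1,2}(B_2)$. Its energy is at most $\gamma'\operatorname{cap}(\Pi\cap\overline B_1,B_2)$.

Apply Lemma 5 to $\eta(1-\phi_k)$, with $\eta\in C_c^\infty(B_1)$. It shows that $\eta(1-\phi)$ has zero trace on $\Pi$. By (F2), $\phi=1$ q.e. on $B_1'$. The rim of this disc is polar, so the energy of $\phi$ is at least $\operatorname{cap}(\Pi\cap\overline B_1,B_2)$. This is a contradiction. ∎

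**Lemma 7.** Let $Z\subset\Pi$ be bounded and measurable, and let $t>0$. There are disjoint balls $B(x_j,r_j)$ with $x_j\in Z$ and $r_j=\frac12\min(\rho(x_j),t)>0$ whose triples cover $Z\cap\{\rho>0\}$, and
$$\delta(x_j,r_j)<\gamma,\qquad \int_Z\min(\rho,t)\le C\sum r_j^n.$$

*Proof.* Apply Vitali's lemma to the balls with radii $r(x)=\frac12\min(\rho(x),t)>0$. Each such ball meets a selected ball with $r(x)\le2r_j$. Then $x\in B(x_j,3r_j)$ and $\min(\rho(x),t)\le4r_j$. Integrate. ∎

Apply Lemma 7 with threshold $\gamma'$, $Z=B_r'$ and $t=r$, and then apply Lemma 6. This gives
$$b_{\gamma'}(r)\le C(n,\gamma,\gamma')\,b_\gamma(2r)\qquad(0<\gamma,\gamma'<1).\tag{3}$$

*Proof of Proposition 4.* Independence of $\gamma$ follows from (3). Write
$$s_j=1+|x_j|,\qquad w(x)=\frac{\min(\rho(x),1+|x|)}{(1+|x|)^n},\qquad Z_k=\Pi\cap\{2^k\le|x|<2^{k+1}\}.$$
Condition $(D_\infty)$ is equivalent to $\int_\Pi w<\infty$.

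*$(D_\infty)\Rightarrow$(ii).* If $r_j\le s_j/2$, Lemma 6 gives $(r_j/s_j)^n\le C\int_{B'(x_j,r_j)}w$. If $r_j>s_j/2$, it gives $b(3r_j)\ge c$. The constants here depend also on $\sup_j\delta(x_j,r_j)$. Since $b\to0$, balls of the second kind lie in a bounded set. They are disjoint and have radii above $1/2$, so there are finitely many.

*(ii)$\Rightarrow(D_\infty)$.* Apply Lemma 7 to $Z_k$ with $t=2^{k-1}$. The balls obtained for even $k$ are disjoint, as are those for odd $k$. Condition (ii) for these two families gives $\sum_{k\ge0}\int_{Z_k}w<\infty$.

*$(D_\infty)\Rightarrow$(i).* Lemma 6 and $b\to0$ imply $\rho(x)\le|x|/2$ for large $|x|$. For large $k$, apply Lemma 7 to $Z_k\setminus E$, where $\rho>0$, with $t=2^k$. The tripled balls have radii $\frac32\rho(x_j)$, so they satisfy $\delta\ge c$ by (F4). Lemma 6 gives $\sum_jr_j^n\le C2^{kn}b(2^{k+2})$, which yields the required summability. One large ball, with $\delta>0$, covers the remaining bounded set.

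*(i)$\Rightarrow(D_\infty)$.* Take $\gamma$ small. By (F4), $\rho\le2r_j$ on $B'(x_j,r_j)$. The trace inequality gives $\delta(x,r)\ge c(n)r^{1-n}|E\cap B'(x,r)|$, so $\rho=0$ a.e. on $E\cap\Pi$. All but finitely many $j$ have $r_j\le s_j/2$, and for these $\int_{B'(x_j,r_j)}w\le C(r_j/s_j)^n$. ∎

## 4. Estimates at one scale

Let $u\ge0$ be subharmonic in a ball about $0$, with $\mu=\Delta u$. Let $\Sigma=\partial B_1\cap H$ and $\kappa=\int_\Sigma\theta_n^2\,d\theta$. Define
$$m(r)=\frac1{\kappa r}\int_\Sigma u(r\theta)\theta_n\,d\theta,\qquad X(r)=r^{-n}\int_{B_r^+}x_n\,d\mu,\qquad Y(r)=r^{-n}\int_{B_r'}u.$$
We write $m_\pm,X_\pm,a_\pm$ for the quantities associated with $H_\pm$. Clearly $m_\pm,Y\le CN$.

**Lemma 8 (Carleman's formula).** For $r<s$,
$$\kappa\,(m(s)-m(r))=\int_r^s(X-Y)\frac{dt}t.\tag{4}$$
Moreover,
$$N(r)\le C\sup_{r\le t\le2r}(m_+(t)+m_-(t)).\tag{5}$$

*Proof.* For smooth $u$, Green's identity for $u$ and $x_n$ in $B_t^+$ gives
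$$\int_{B_t^+}x_n\Delta u=\kappa t^{n+1}m'(t)+\int_{B_t'}u.$$
In general, radial mollifications decrease pointwise to $u$, and their Riesz measures converge weakly. This proves (4).

For (5), take $r=1$ and $A=B_2\setminus B_1$. The maximum principle, (F1) and Hölder's inequality give
$$\sup_{B_1}u\le\sup_{|x|=3/2}u\le C\Big(\int_Au^{1/3}\Big)^3\le C\Big(\int_Au|x_n|\Big)\Big(\int_A|x_n|^{-1/2}\Big)^2.\qquad∎$$

**Proposition 9.** Let $u\in\mathcal S(E,B_{4r})$ be bounded, and put $N=N(4r)$. Then
$$Y(r)\le CNb(4r).\tag{6}$$
If $u\in\mathcal P(E,B_{4r})$, then also
$$X(r)\le CNa(r)+C\big(Na(r)\min\{Y(4r),Nb(4r)\}\big)^{1/2},\tag{7}$$
$$X(r)+Y(r)\ge c\,m(r)\big(a(r/8)+b(r/8)\big).\tag{8}$$
If, in addition, $\operatorname{dist}(re_n/2,E)\ge\beta r$ with $\beta>0$, then
$$u(re_n/2)/r\ge c\,m(r)-C_\beta X(r).\tag{9}$$

*Proof.* Scale to $r=1$, and let $M=\sup_{B_4}u$.

*Proof of (6).* Fix $0\le\chi\in C_c^\infty(\Pi)$ that vanishes on $B_2'$ and is positive where $|x'|=3$. Let $w_0$ be its Poisson integral, extended evenly across $\Pi$. After multiplying by a constant, $w_0>1$ near $\partial B_3$. The function $w_0$ is Lipschitz, and $\Delta w_0$ is a measure on $\Pi$ with bounded density.

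Put $w=Mw_0$ and $v=(u-w)^+\mathbf 1_{B_3}$. Then $v\in W_0^{1,2}(B_3)$ vanishes q.e. on $E$. Since $u$ is subharmonic,
$$\int|\nabla v|^2=\int\nabla(u-w)\cdot\nabla v\le-\int\nabla w\cdot\nabla v\le CM\int_\Pi v.$$
Lemma 5 now gives $\int_\Pi v\le CMb(4)$. As $v=u$ on $B_1'$, this proves (6). Since $v\le u$, we also have
$$\int|\nabla v|^2\le CM\min\{Y(4),Mb(4)\}.\tag{10}$$

*Proof of (7).* Let $p=p_1$ and $\nu=\nu_1$ be as in (F5). Take $0\le\eta\in C_c^\infty(B_2)$ equal to $1$ on $B_{3/2}$. The measure $\mu$ is carried by $E$, so $p=x_n$ holds $\mu$-a.e. in $B_1^+$. Therefore
$$X(1)\le\int_H\eta p\,d\mu=-\int_H\nabla(\eta u)\cdot\nabla p+\int_H(u\nabla p-p\nabla u)\cdot\nabla\eta.$$
On $H\cap\operatorname{supp}\nabla\eta$, the explicit Green kernel of $H$ gives
$$p+|\nabla p|\le C\int y_n\,d\nu(y)=Ca(1).$$
By Caccioppoli's inequality, the integral involving $\nabla\eta$ is thus at most $CMa(1)$.

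Now write $\eta u=\eta v+\eta\min(u,w)$. The second summand has zero trace on $\Pi$ and vanishes q.e. on $E$. By (F5), its Dirichlet pairing with $p$ is zero. The pairing of $\eta v$ with $p$ has absolute value at most $C\|\nabla v\|_2\,a(1)^{1/2}$. Together with (10), this proves (7).

*Proof of (9).* In $B_1^+$ write $u=h-q$, where $h$ is harmonic and $q\in W_0^{1,2}(B_1^+)$ is the Green potential of $\mu$. By reflection, the Poisson kernel of $B_1^+$ is at least $cx_n\theta_n$ for $x\in H\cap\overline B_{1/2}$ and $\theta\in\Sigma$. Hence
$$h\ge\lambda x_n\quad\text{on }H\cap\overline B_{1/2},\qquad\lambda=c\,m(1).\tag{11}$$
The bound $G_H(x,y)\le Cx_ny_n|x-y|^{-n}$ gives $q(e_n/2)\le C_\beta X(1)$. This proves (9).

*Proof of (8).* We may assume $\lambda>0$. Put $\varphi=\min(q,\lambda x_n)\in W_0^{1,2}(B_1^+)$. We have
$$\int\nabla(q-\varphi)\cdot\nabla\varphi=\lambda\int_{B_1^+}\partial_n(q-\lambda x_n)^+=0,$$
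and therefore
$$\int|\nabla\varphi|^2=\int\varphi\,d\mu\le\lambda X(1).\tag{12}$$
By (11) and $u\ge0$,
$$u\ge\lambda x_n-\varphi\quad\text{q.e. in }B_{1/2}^+.\tag{13}$$
Thus $\varphi/\lambda$ is admissible for $a(1/8)$, and (12) gives $\lambda a(1/8)\le CX(1)$.

For the term $b$, we claim that there is $\gamma_0=\gamma_0(n)\in(0,1)$ with the following property. If $B=B(y,s)\subset B_{1/2}$, $y\in\Pi$ and $\delta(y,s)<\gamma_0$, then
$$\lambda s^n\le C\int_{B'}u+\frac C\lambda\int_{B^+}|\nabla\varphi|^2.\tag{14}$$

To prove this, put $\tilde u(x)=u(y+sx)/(\lambda s)$, define $\tilde\varphi$ likewise, and let $\tilde E=(E-y)/s$. Fix a small $\varepsilon=\varepsilon(n)$. If $\int_{B_1^+}|\nabla\tilde\varphi|^2\ge\varepsilon$, then (14) holds. Otherwise, since $\tilde\varphi$ has zero trace on $\Pi$, Poincaré's inequality and (13) give
$$\int_{B_{1/2}}\min(\tilde u,1)\ge\int_{B_{1/2}^+}(x_n-\tilde\varphi)\ge c(n).$$
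Let $\phi$ be the capacitary potential of $\tilde E\cap\overline B_1$ in $B_2$. By (F2), applied to $1-\phi-\tilde u$, the function $\min(\tilde u+\phi,1)$ is superharmonic in $B_1$. The mean value inequality on $B(x,3/4)$ gives $\tilde u+\phi\ge c(n)$ for q.e. $x\in B_{1/4}$. On the other hand, the trace inequality gives $\int_\Pi\phi\le C(n)\gamma_0^{1/2}$. For small $\gamma_0$ it follows that $\int_{B_{1/4}'}\tilde u\ge c(n)$. This proves (14).

Apply Lemma 7 with threshold $\gamma_0$, $Z=B_{1/4}'$ and $t=1/4$. Summing (14) over the resulting balls and using (12), we get
$$\lambda b_{\gamma_0}(1/4)\le C(X(1)+Y(1)).$$
Now (3) gives (8). ∎

## 5. Proof of Theorem 3

**(a)** For $r\ge R/8$ we have $N(r)\le8N(R)$. For $r<R/8$ and $r\le s\le2r$, (4), (6) and $X_\pm\ge0$ give
$$m_\pm(s)\le m_\pm(R/4)+C\int_r^{R/4}N(4t)b(4t)\frac{dt}t.$$
By (5), for all $r\le R$,
$$N(r)\le CN(R)+C\int_r^RN(t)b(t)\frac{dt}t.$$
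Gronwall's inequality proves (a).

**(b)** Here constants may depend on $\tau$. Put $U(t)=u(te_n)/t$ and $\beta=\tau/10$. The balls $B(te_n,2\beta t)$, $r\le t\le R$, miss $E$.

*Claim.* There is $c_1\in(0,1)$ such that, for each $L\ge1$, there is $\varepsilon=\varepsilon(L)>0$ with the following property. If $r\le s<S\le R$, $I_a(s,S)\le\varepsilon$ and $I_b(s,S)\le L$, then
$$U(s)\ge c_1(1+I_b(s,S))\,U(S).\tag{15}$$
The constant $c_1$ does not depend on $L$.

If $s>S/32$, this follows from Harnack's inequality and $b\le C$. Assume $s\le S/32$, and let $K=\overline B(Se_n,\beta S)$. Let $g$ be the Green function of $B_{2S}\setminus E$ with pole $Se_n$, extended by zero and regularized.

Comparison with Green functions of balls gives $g\asymp S^{2-n}$ on $\partial K$. So $v=cS^{n-1}g$ satisfies $v\le S$ off $K$, and $v\in\mathcal P(E,B_{S/2})$. Harnack's inequality and the maximum principle give
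$$u\ge cU(S)v\quad\text{on }B_{2S}\setminus(E\cup K).\tag{16}$$
In the rest of the proof of the claim, $m,N,X,Y$ refer to $v$. A Harnack chain along the axis gives $m(S/8)\ge\sigma$, where $\sigma=\sigma(n,\tau)>0$.

By (a), $N\le Ce^{CL}$ on $[s,S/2]$. By (7) and Cauchy–Schwarz,
$$\zeta:=\int_s^{S/8}X\frac{dt}t\le Ce^{CL}(\varepsilon+\sqrt{\varepsilon L}).$$
We can make $\zeta$ as small as we wish by choosing $\varepsilon(L)$ small. Then (4) gives $m\ge\sigma/2$ on $[s,S/8]$. Write $Y-X=(X+Y)-2X$. By (4) and (8),
$$\kappa m(2s)\ge\kappa\sigma+c\sigma I_b(s/4,S/64)-2\zeta.$$
Since $I_b(s/4,S/64)\ge\max\{0,I_b(s,S)-C\}$, we obtain
$$m(2s)\ge c(1+I_b(s,S)),$$
with $c$ independent of $L$. Since $t^nX(t)$ is nondecreasing and $4s\le S/8$, we have $X(2s)\le C\zeta$. For small $\zeta$, (9) therefore gives $v(se_n)/s\ge c(1+I_b(s,S))$. With (16), this proves the claim.

Fix $L$ with $c_1(1+L)\ge e$. Starting from $R$, divide $[r,R]$ into consecutive intervals, ending each one as soon as its $I_b$ reaches $L$ or its $I_a$ reaches $\varepsilon$. Let there be $k_1$ intervals with $I_b=L$, $k_2$ other complete intervals, and at most one incomplete interval. Then
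$$k_2\le I_a(r,R)/\varepsilon,\qquad k_1\ge I_b(r,R)/L-k_2-1.$$
Multiplying the inequalities (15) gives $U(r)\ge e^{k_1}c_1^{k_2+1}U(R)$, which proves (b).

**(c)** If $E\subset\Pi$ and $u\in\mathcal P(E,\mathbb R^n)$, then $X_\pm=0$. By (4), $m_\pm$ are nonincreasing, so (5) shows that $u=O(|x|)$ automatically. By (5), (9) and Harnack's inequality,
$$N(t)\asymp\big(u(te_n)+u(-te_n)\big)/t.$$
Apply (a), and apply (b) in both half-spaces. ∎

## 6. Proof of Theorem 2

**Lemma 10.** Let $u\in\mathcal P$ if $\xi=\infty$. If $\xi=0$, let $u\in\mathcal P(E,B_R)$ satisfy $u=O(|x|)$ at $0$. Assume $(T_\xi)$ or $(D_\xi)$. Then $\alpha=\lim_{r\to\xi}m(r)$ exists, $u(rx)/r\to\alpha x_n$ in $L^1$ on bounded subsets of $H$, and
$$\alpha=\limsup_{H\ni x\to\xi}u(x)/|x|.$$
If $\alpha>0$, then both $(T_\xi)$ and $(D_\xi)$ hold.

*Proof.* Here constants may depend on $u$ and $E$. Near $\xi$, the functions $N,m,Y$ are bounded. By (4), $|\int_J(X-Y)\,dt/t|\le C$ for all compact intervals $J$ near $\xi$.

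Under $(D_\xi)$, (6) shows that $\int Y\,dt/t$ converges at $\xi$. Under $(T_\xi)$, (7) gives $X(t)\le Ca(t)+\frac12Y(4t)$. Since $Y$ is bounded,
$$\int_JY\frac{dt}t\le C+\int_JX\frac{dt}t\le C+\frac12\int_JY\frac{dt}t.$$
In either case $\int(X+Y)\,dt/t$ converges at $\xi$. Hence $m$ has a limit $\alpha$. If $\alpha>0$, (8) gives both $(T_\xi)$ and $(D_\xi)$.

Since $t^nX(t)$ and $t^nY(t)$ are nondecreasing, $X,Y\to0$ at $\xi$. Let $u_*$ be a subsequential limit of $u_r(x)=u(rx)/r$, as in (F3). It is harmonic in $H$, has zero trace on $\Pi$, and is at most $C|x|$. By odd reflection and Liouville's theorem, it is a multiple of $x_n$ in $H$. The multiple is $\alpha$, because $m\to\alpha$. This proves the $L^1$ convergence, and shows that the upper limit is at least $\alpha$.

A half-space is non-thin at its boundary points, so the subharmonic function $u_*$ equals $\alpha x_n$ on all of $\overline H$. Suppose $u_{r_k}\to u_*$ and $\theta_k\in\Sigma$ tends to $\theta$. The mean value inequality on small balls gives $\limsup u_{r_k}(\theta_k)\le u_*(\theta)\le\alpha$. Thus the upper limit equals $\alpha$. ∎

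The next lemma is a Hopf lemma for minimally thin sets, of a classical type. We include its proof.

**Lemma 11.** If $(T_0)$ holds and $u\in\mathcal P(E,B_R)$ is positive off $E$, then $\liminf_{r\to0}m(r)>0$.

*Proof.* After a dilation, we may assume that $R>2$ and that $\omega=a(1)+I_a(0,1)$ is as small as we wish. Let $p=p_1$. For $t\le1$, (F5) gives
$$\int_{B_t^+}x_n\,d\nu_1\le\int p_t\,d\nu_1=\int p_1\,d\nu_t\le t^na(t).$$
For $t\ge1$ the left side is at most $a(1)$. Apply (4) to $\psi_1$, for which $Y=0$ and $m(\infty)=1$. We get $m_p(r)=1-m_{\psi_1}(r)\le C\omega$ for all $r$.

Let $W=B(e_n/2,1/4)$. Then $|E\cap W|\le16\int_Wp^2\le C\omega$. So there is a compact set $K\subset W\setminus E$ with $|K|\ge|W|/2$. The Green potential $k$ of $\mathbf 1_K$ in $B_1^+$ satisfies
$$k\le C_0x_n\ \text{ in }B_1^+,\qquad k\ge c_0x_n\ \text{ in }B_{1/2}^+,$$
with constants depending only on $n$.

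Choose $\beta>0$ with $u\ge\beta k$ on $K$, and put $f=\beta(k-C_0p)-u$. Then $0\le f^+\le\beta k$, and $f^+$ vanishes q.e. on $(E\cup K)\cap B_1^+$. Hence $f^+\in W_0^{1,2}(B_1^+\setminus(E\cup K))$. Since $f$ is harmonic on this open set, $f^+=0$. It follows that $m(r)\ge\beta(c_0-C\omega)>0$ for $r<1/2$. ∎

*Proof of Theorem 2.* **(a), (b).** Theorem 3(a) shows that $(D_0)$ implies $u=O(|x|)$. If $u=O(|x|)$ and $(T_0)$ holds, Lemmas 10 and 11 give $\alpha>0$, and hence $(L)$ and $(D_0)$. If $(L)$ and $(D_0)$ hold, Lemma 10 gives $(T_0)$.

**(c)** If only $(T_0)$ holds, apply Theorem 3(b). If $(D_0)$ holds, Lemma 10 and the mean value property on balls in the cone give $u(te_n)/t\to\alpha$. By (a), $\alpha>0$ exactly when $(T_0)$ holds.

**(d)** Let $x^*=x/|x|^2$ and $E^*=\{x^*:x\in E\setminus\{0\}\}\cup\{0\}$. The Kelvin transform $|x|^{2-n}g(x^*,z)$ is bounded near $0$. For small $R$ it therefore extends to a member of $\mathcal P(E^*,B_R)$, positive off $E^*$. It is $O(|x|)$ exactly when $g(x,z)=O(|x|^{1-n})$. By (F5), $E^*$ satisfies $(T_0)$. In view of (b), it remains to show that $(D_\infty)$ for $E$ is equivalent to $(D_0)$ for $E^*$.

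On $B(y,|y|/2)$, inversion is $|y|^{-2}$ times a uniformly bi-Lipschitz map. So $\delta_E(y,r)\ge\gamma$ and $r\le|y|/10$ imply $\delta_{E^*}(y^*,2r/|y|^2)\ge c\gamma$. Hence
$$\min\big(\rho^{E^*}_{c\gamma}(y^*)/|y^*|,1\big)\le10\min\big(\rho^E_\gamma(y)/|y|,1\big).$$
The same holds with the two sets interchanged. The measure $|y|^{1-n}dy$ on $\Pi$ is invariant under inversion. The equivalence now follows from (1) and the independence of $\gamma$. ∎

## 7. Proof of Theorem 1

Let $k_R$ be the Poisson integral of $x_n^+$ in $B_R$. Let $u_R$ be $k_R$ minus its balayage onto $E\cap B_R$, taken in $B_R$. Then $u_R\in\mathcal P(E,B_R)$. The function $k_R-\psi_R$ is nonnegative and superharmonic, and equals $k_R$ q.e. on $E\cap B_R$. It therefore majorizes that balayage, so
$$\psi_R\le u_R\le k_R\le R\quad\text{in }B_R.\tag{17}$$

**Step 1: construction of $h_+$.** Assume $(T^+_\infty)$ and $(D_\infty)$. In this step constants may depend on $E$, but not on $R$.

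By Theorem 3(a), $N_{u_R}\le C$ on $[1,R]$. By (4), (6) and (7), the means of $u_R$ satisfy
$$|m_+(r)-m_+(s)|\le\omega(r),\qquad m_-(r)\le m_-(s)+\omega(r)\qquad(1\le r\le s\le R/4),\tag{18}$$
where $\omega(r)=C(I_a(r,\infty)+I_b(r,\infty))\to0$ as $r\to\infty$.

Let $u_*$ be a subsequential limit of $u_R(Rx)/R$ in $B_1$ as $R\to\infty$. Since $a(R)\to0$, (17) gives $x_n^+\le u_*\le k_1$. Since $b(R)\to0$, Lemma 5, applied after multiplication by a cutoff, shows that $u_*$ has zero trace on $B_1'$. Also $k_1=x_n^+$ on $\partial B_1$. The maximum principle in each half-ball now gives $u_*=x_n^+$. By (F3), the means of $u_R$ satisfy $m_+(R/4)\to1$ and $m_-(R/4)\to0$.

Let $h_+$ be a subsequential limit of the unscaled functions $u_R$. Then $h_+\in\mathcal P$. By (18), its means satisfy $|m_+(r)-1|\le\omega(r)$ and $m_-(r)\le\omega(r)$. Lemma 10, applied in both half-spaces, gives $h_+(rx)/r\to x_n^+$. The construction of $h_-$ is symmetric.

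**Step 2: parts (a) and (b).** Step 1 shows that $(T_\infty)$ and $(D_\infty)$ imply $(M)$. The other two implications in (a) follow from Lemma 10.

Assume $(D_\infty)$, and let $u\in\mathcal P$. Let $\alpha_\pm$ be its limits from Lemma 10 in $H_\pm$. If $\alpha_\pm>0$, then $(T_\infty^\pm)$ holds, so $h_\pm$ exists. Omitting terms with zero coefficient, put
$$w=|u-\alpha_+h_+-\alpha_-h_-|.$$
By (F2), $w\in\mathcal S(E,\mathbb R^n)$. Since $w(rx)/r\to0$ in $L^1_{\rm loc}$, the mean value inequality gives $N_w(R)\to0$. Letting $R\to\infty$ in Theorem 3(a) gives $w=0$. This proves (b), including uniqueness, and the first case of (c).

For the remaining case, assume that $(T_\infty^+)$ and $(T_\infty^-)$ hold and $(D_\infty)$ fails.

**Step 3: $\mathcal P\ne\{0\}$.** For the function $u_R$, put $N^*=\sup_{r_0\le r\le R}N(r)<\infty$, where $r_0$ will be fixed independently of $R$. For $0<\theta\le1$ and $r_0\le t\le R/4$, (7) gives
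$$X_\pm(t)\le C\theta^{-1}N^*a_\pm(t)+\theta Y(4t).$$
Insert this in (4) and use $Y\le CN^*$. For $r_0\le r\le R/4$ we get
$$m_\pm(r)\le CN(r_0)+CN^*\Big(\theta+\theta^{-1}\int_{r_0}^\infty a_\pm\frac{dt}t\Big).$$
Choose $\theta$ small and then $r_0$ large. By (5), $N(r)\le CN(r_0)+N^*/2$ for $r_0\le r\le R/8$. For $r\ge R/8$ we have $N(r)\le8$. Hence $N^*\le CN(r_0)+16$.

By (17) and (F5), $u_R\ge x_n-p_\infty$ on $B_R^+$, and $x_n-p_\infty\not\equiv0$. If $r_0$ is large enough, $N(r_0)$ is therefore bounded below independently of $R$. Thus $N^*/N(r_0)$ is bounded independently of $R$.

By (F3), a subsequence of $u_R/N_{u_R}(r_0)$ converges to a member of $\mathcal P$. The limit is nonzero, because the mean value inequality bounds the integrals over $B_{2r_0}$ from below.

**Step 4: $\dim\mathcal P\le1$.** Since $(D_\infty)$ fails, Lemma 10 in both half-spaces gives $N_u(R)\to0$ for every $u\in\mathcal P$. As in [5], we use a growth bound for disjointly supported subharmonic functions. We take it in the form of the Caffarelli–Jerison–Kenig inequality, proved without continuity assumptions by Velichkov [17]:

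> If $f_1,f_2\in W^{1,2}(B_1)$ are nonnegative, $\Delta f_i\ge-1$ and $f_1f_2=0$ a.e., and $J_i(r)=\int_{B_r}|\nabla f_i|^2|x|^{2-n}$, then $r^{-4}J_1(r)J_2(r)\le C(1+J_1(1)+J_2(1))^2$ for $0<r<1/2$.

Suppose that $u,v\in\mathcal P$ are linearly independent. For some $t>0$, the function $f=u-tv$ takes both signs off $E$. By (F2), $f_1=f^+$ and $f_2=f^-$ are subharmonic. Moreover,
$$M_R=\max_i\sup_{B_{2R}}f_i=o(R).$$
Apply the inequality to $f_i(Rx)/M_R$. These functions are at most $1$ on $B_2$. The inequality $\Delta(f_i^2)\ge2|\nabla f_i|^2$, tested against a cutoff times $|x|^{2-n}$, bounds their quantities $J_i(1)$ by a dimensional constant. Scaling back gives, for fixed $r$,
$$r^{-4}J_1(r)J_2(r)\le C(M_R/R)^4\to0.$$
But both $f_i$ are nonconstant on $B_r$ for large $r$, so the left side is positive. This contradiction completes the proof of (c). ∎
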